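\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\tree{\mathcal{T}}
\def\M{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Concave functions on trees and field size]{Concave functions on trees and the fields that represent their greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grinberg and Liber asked for bounds on the characteristic needed to represent the greedoid of a concave phylogenetic function on $n$ leaves. We prove that every field with at least $2^n$ elements suffices, and that $2^{\sqrt{2n}-O(\log n)}$ elements can be necessary. On trees of bounded degree, strictly concave functions need only a field of bounded size, while linear pieces of length three can force $\exp(n^{\gamma})$ elements for an absolute constant $\gamma>0$.
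\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We will study the most diverse sets of leaves of a weighted tree, and ask over which fields they can be described by the minors of a matrix. Our tools are valuations built from the tree and the geometry of finite projective planes. Background on greedoids can be found in the book of Korte, Lov\'asz and Schrader \cite{KLS}, and background on sum sets in the book of Tao and Vu \cite{TV}. Let $A$ be an $n\times n$ matrix over a field $K$, with columns indexed by a set $X$. For $Y\subset X$ we write $Z_Y(A)$ for the minor on the columns $Y$ and the first $|Y|$ rows. These are the Pl\"ucker coordinates of the flag spanned by the rows. A family of subsets of $X$ is \emph{representable} over $K$ if it has the form
\begin{equation}
\{Y\subset X : Z_Y(A)\neq 0\}.
\end{equation}
Such a family is also called a Gaussian elimination greedoid.

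\subsection{Concave functions on trees and their greedoids}

Let $\tree$ be a rooted tree with leaf set $X$, where $|X|=n\geq 2$, and let $X(e)$ be the set of leaves below an edge $e$. Fix a totally ordered abelian group $\Gamma$. To each edge we attach a function $\phi_e:\{0,\ldots,|X(e)|\}\to\Gamma$ which is concave, meaning that its increments $\delta_e(i)=\phi_e(i)-\phi_e(i-1)$ are weakly decreasing. The associated \emph{concave phylogenetic function} is
\begin{equation}
\Psi(Y)=\sum_{e}\phi_e(|Y\cap X(e)|).
\end{equation}
Let $\M_\phi$ be the family of those $Y\subset X$ which maximize $\Psi$ among the sets of size $|Y|$.

Two cases were studied first. If $\tree$ has edge lengths $\ell(e)\geq 0$ and $\phi_e(i)=\ell(e)\min(i,1)$, then $\Psi$ is the phylogenetic diversity. Steel \cite{S} and Pardi and Goldman \cite{PG} showed that it can be maximized greedily, and Moulton, Semple and Steel \cite{MSS} showed that the maximizers form a greedoid. Quadratic functions $\phi_e$ give the Bhargava greedoid of Grinberg and Petrov \cite{GP}, for which a small field is enough, see \cite{G}.

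\begin{theorem}[Grinberg]\label{grinberg}
A Bhargava greedoid on $n$ elements is representable over every field with at least $n$ elements.
\end{theorem}

The general class was introduced in \cite{GL}, together with the following result.

\begin{theorem}[Grinberg, Liber]
For a suitable order on $X$, the family $\M_\phi$ is represented by a rational matrix $A$ with all $Z_Y(A)\geq 0$.
\end{theorem}

Reducing this matrix gives representations in all sufficiently large characteristics. Grinberg and Liber note that they have no bound to match Theorem \ref{grinberg}, and they leave the necessary characteristic as an open question. We answer it as follows.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every $\M_\phi$ on $n$ leaves is representable over every field with at least $2^n$ elements.
\item If $m\geq 1$ and $n\geq 2m(m+1)$, there is an $\M_\phi$ on $n$ leaves which is representable over no field with fewer than $\frac{1}{m+1}\binom{2m}{m}$ elements.
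\end{enumerate}
\end{theorem}

So no characteristic is excluded, but the prime field $\mathbb{F}_p$ can fail for every $p$ up to $2^{\sqrt{2n}-O(\log n)}$. In particular there is no polynomial bound. We do not determine the correct power of $n$ in the exponent, which lies between $1/2$ and $1$.

\subsection{The length of the linear pieces}

The difference between Theorems \ref{grinberg} and \ref{main} comes from the linear pieces of the functions $\phi_e$. We say that $\phi$ has \emph{width} at most $w$ if no $\phi_e$ has more than $w$ equal increments. Width one means strict concavity.

\begin{theorem}\label{one}
If $\phi$ has width one and every vertex of $\tree$ has at most $d$ children, then $\M_\phi$ is representable over every field with at least $d$ elements.
\end{theorem}

The examples in Theorem \ref{main} have large degree and large width, so one might hope that bounding both would bound the field. This fails badly.

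\begin{theorem}\label{three}
There is a constant $\gamma>0$ with the following property. For arbitrarily large $n$ there are a tree with $n$ leaves and at most three children at each vertex, and a $\phi$ of width at most three, such that $\M_\phi$ is representable over no field with fewer than $\exp(n^\gamma)$ elements.
\end{theorem}

We leave width two open.

For the upper bounds we realize $\Psi$ as the valuation of the Pl\"ucker coordinates of a flag. The technique of producing tropical Pl\"ucker vectors by weighting exterior powers along the edges of a tree is due to Manon \cite{M}, who works over $\mathbb{C}$. We use the matrix recursion of \cite{GL}, and replace the totally positive matrices which appear there.

For the lower bounds we show that any representation places a configuration of subspaces at each vertex of the tree. On trees of height two these are the configurations which Gopi, Guruswami and Yekhanin \cite{GGY} used to bound the alphabet of a maximally recoverable code, and part (2) of Theorem \ref{main} is their counting argument carried over to greedoids. At bounded degree and width, this count at a single vertex no longer gives a growing bound by itself. To prove Theorem \ref{three} we show that the number of points grows by a fixed power from one level of the tree to the next. A sum-product argument in the manner of Bourgain, Katz and Tao \cite{BKT} shows that only a subplane could stop the growth, and the count of \cite{GGY}, applied inside that subplane, rules it out.

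\section{Valuations from weighted trees}

This section contains the proofs of the upper bounds. Constants do not affect $\M_\phi$, so we assume $\phi_e(0)=0$. Let $F$ be the fraction field of the group algebra $K[\Gamma]$, whose basis we write as $\tau^\alpha$ for $\alpha\in\Gamma$. The largest exponent in a nonzero element of $K[\Gamma]$ extends to a valuation $\deg:F^*\to\Gamma$, and we put $\deg 0=-\infty$. The ring $\mathcal{O}=\{f:\deg f\leq 0\}$ has residue field $K$.

Let $X(v)$ be the set of leaves below a vertex $v$. Choose a square matrix $g_v$ over $K$ of size $|X(v)|$ for each non-leaf vertex, and put
$$D_e=\mathrm{diag}(\tau^{\delta_e(1)},\ldots,\tau^{\delta_e(|X(e)|)}).$$
We define matrices $M_v$, with columns indexed by $X(v)$, from the leaves upward. At a leaf $M_v=(1)$. If the edges $e_1,\ldots,e_d$ join $v$ to its children $v_1,\ldots,v_d$, then
\begin{equation}
M_v=g_v\cdot\mathrm{diag}(D_{e_1}M_{v_1},\ldots,D_{e_d}M_{v_d}).
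\end{equation}
Let $M$ be the matrix at the root.

Take $Y\subset X(v)$, and write $Y_i=Y\cap X(v_i)$ and $k_i=|Y_i|$. For a set $I$ of $|Y|$ rows, the Cauchy--Binet formula gives
\begin{equation}\label{cb}
\det(M_v)_{I,Y}=\sum_{J_1,\ldots,J_d}\det(g_v)_{I,J_1\sqcup\cdots\sqcup J_d}\prod_{i=1}^d\tau^{\delta_{e_i}(J_i)}\det(M_{v_i})_{J_i,Y_i}.
\end{equation}
Here $J_i$ runs over the $k_i$-element sets of positions in the $i$-th block, and $\delta_e(J)=\sum_{j\in J}\delta_e(j)$. Concavity says that $\delta_{e_i}(J_i)\leq\phi_{e_i}(k_i)$, with equality for the initial segment $J_i=[k_i]$. In other words, the largest exponent of $D_e$ on $\bigwedge^k$ is $\phi_e(k)$, and it occurs on the highest weight vector. By induction $\deg Z_Y(M)\leq\Psi(Y)$. Let $c_Y\in K$ be the coefficient of $\tau^{\Psi(Y)}$ in $Z_Y(M)$.

\begin{proposition}\label{tropical}
Suppose that $|K|\geq 2^n$, or that $\phi$ has width one and no vertex has more than $|K|$ children. Then the $g_v$ can be chosen so that $\deg Z_Y(M)=\Psi(Y)$ for all $Y\subset X$.
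\end{proposition}

\begin{proof}
Expanding (\ref{cb}) at every vertex shows that $c_Y$ is a polynomial in the entries of the $g_v$, of degree at most one in each entry. Fix $Y$, and let each $g_v$ be a permutation matrix which moves the first $k_i$ positions of the $i$-th block, for all $i$, to the first $\sum k_i$ positions. When $I$ is an initial segment only the term with all $J_i=[k_i]$ survives in (\ref{cb}), so $c_Y=\pm1$. Therefore $c_Y$ is a nonzero polynomial over every field. The product of the $c_Y$ over all nonempty $Y$ has degree less than $2^n$ in each variable, so it takes a nonzero value when $|K|\geq 2^n$.

Now let $\phi$ have width one. At a vertex with $d$ children choose distinct $x_1,\ldots,x_d\in K$. Numbering from zero, let the entry of $g_v$ in row $l$ and in column $j$ of the $i$-th block be the coefficient of $(x-x_i)^j$ in $x^l$. Put $k=\sum k_i$. The minor of $g_v$ on the rows $[k]$ and the columns $[k_1]\sqcup\cdots\sqcup[k_d]$ is nonzero, because no nonzero polynomial of degree less than $k$ is divisible by $\prod(x-x_i)^{k_i}$. By strict concavity, every other choice of the $J_i$ has $\delta_{e_i}(J_i)<\phi_{e_i}(k_i)$ for some $i$. Hence $c_Y$ is a product of these nonzero minors, one for each non-leaf vertex.
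\end{proof}

It remains to pass to the residue field, which is a standard step.

\begin{proposition}\label{reduce}
If $\deg Z_Y(M)=\Psi(Y)$ for all $Y$, then $\M_\phi$ is representable over $K$.
\end{proposition}

\begin{proof}
The matrix $M$ is invertible. We change its rows in order, so that they lie in $\mathcal{O}^n$ and have independent reductions. If this has been done for $k-1$ rows, their minor on some set of columns $J$ is a unit of $\mathcal{O}$. Subtract a combination of them from row $k$ so that it vanishes on $J$, and divide the result by an entry of largest degree. Its reduction is nonzero and vanishes on $J$, so it is independent of the earlier ones.

Call the final matrix $M'$. The quotient $Z_Y(M')/Z_Y(M)$ depends only on $|Y|$, and for each size the largest value of $\deg Z_Y(M')$ is $0$. So $Z_Y(M')$ has nonzero reduction exactly when $Y\in\M_\phi$.
\end{proof}

These two propositions prove Theorem \ref{one} and part (1) of Theorem \ref{main}.

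\begin{remark}
If $\phi_e(i)=i\alpha$ on an internal edge, we can contract $e$ and add $\alpha$ to the increment of each leaf edge below it, without changing $\Psi$. Thus a field with at least $n$ elements suffices whenever each $\phi_e$ is strictly concave or linear. This recovers Theorem \ref{grinberg}, and it covers the phylogenetic entropies discussed in \cite[Section 2]{GL}.
\end{remark}

\section{Configurations at the vertices of a tree}

We now describe a class of functions $\phi$ whose representations can be examined one vertex at a time. A \emph{labelling} of $\tree$ gives a positive integer $w_e$ to each edge, with $w_e=1$ on the leaf edges, and an integer $h_v$ to each non-leaf vertex, such that
\begin{equation}\label{label}
w_e\leq h_v\leq\sum_{e'\ni v,\ e'\neq e}w_{e'}
\end{equation}
for every edge $e$ at $v$. Put $a_e=0$ on the leaf edges. If $e$ is the edge above $v$ and $e_1,\ldots,e_d$ are the edges below $v$, put $a_e=h_v-w_e+\sum a_{e_i}$. When $v$ is the root, put $k=h_v+\sum a_{e_i}$. We call $Y\subset X$ \emph{admissible} if $|Y|=k$ and
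$$a_e\leq|Y\cap X(e)|\leq a_e+w_e$$
for all $e$.

An admissible set has an \emph{index} at each end of each edge, namely $|Y\cap X(e)|-a_e$ at the upper end and $a_e+w_e-|Y\cap X(e)|$ at the lower end. The indices are non-negative integers, the two indices of $e$ sum to $w_e$, and the indices at a non-leaf vertex $v$ sum to $h_v$. Conversely, any system of integers with these properties comes from a unique admissible set. One takes the leaves whose edge has upper index $1$, and checks the cardinalities by induction from the leaves. By (\ref{label}), an index between $0$ and $w_e$ on one edge at $v$ can always be completed to a tuple with sum $h_v$. Working outward, we see that every such tuple at a vertex comes from an admissible set.

In particular admissible sets exist. They are therefore the $k$-element members of $\M_\phi$ for the integer valued concave functions
\begin{equation}\label{window}
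\phi_e(i)=-\mathrm{dist}(i,[a_e,a_e+w_e])^2.
\end{equation}
This $\phi$ has width at most $\max w_e$.

The edges at a non-leaf vertex $v$ divide $X$ into \emph{branches}. A \emph{piece of index $j$} of the branch $B$ through $e$ is a set $Y\cap B$, where $Y$ is admissible and has index $j$ at the end $v$ of $e$. Systems of indices can be glued at $v$. So if we choose one piece from each branch, with indices summing to $h_v$, their union is admissible.

Suppose that $\M_\phi$ is represented over $K$. The first $k$ rows attach a vector in $K^k$ to each leaf, and the bases among these vectors are exactly the admissible sets. Write $\spn{S}$ for the span of the vectors of $S\subset X$, and define
$$W_e=\spn{X(e)}\cap\spn{X\setminus X(e)},\qquad R_v=\sum_{e\ni v}W_e.$$
The \emph{state} of a piece $S$ of the branch $B$ through $e$ is the subspace
$$U(S)=\spn{S}\cap\spn{X\setminus B}\subset W_e.$$

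\begin{proposition}\label{local}
\begin{enumerate}
\item We have $\dim W_e=w_e$, and the state of a piece of index $j$ has dimension $j$. In particular $0$ and $W_e$ are states.
\item If one state is chosen from each branch at $v$, with dimensions summing to $h_v$, then $R_v$ is their direct sum.
\item Let $e$ be the edge above $v$, and let $U_1,\ldots,U_d$ be states of the branches below $v$, with dimensions summing to $h_v-w_e+j$, where $0\leq j\leq w_e$. Then $W_e\cap(U_1+\cdots+U_d)$ is a state of dimension $j$ of the branch $X(e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is an integer $b$ such that the pieces of index $j$ of $B$ have $b+j$ elements, and all indices from $0$ to $w_e$ occur. The rank of a set is the size of its largest intersection with a basis, so $\dim\spn{B}=b+w_e$ and $\dim\spn{X\setminus B}=k-b$. A piece $S$ is independent, and $\spn{S}+\spn{X\setminus B}=K^k$. This proves (1).

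For (2), let $S_i\subset B_i$ be the chosen pieces. Their union is a basis, so any $u\in R_v$ is uniquely a sum of vectors $u_i\in\spn{S_i}$. For every edge $e$ at $v$ and every $i$ we have $W_e\subset\spn{X\setminus B_i}$. Hence $u_i=u-\sum_{l\neq i}u_l$ lies in $\spn{X\setminus B_i}$, and so in $U(S_i)$.

In (3) the union $S$ of the pieces is a piece of index $j$ of $X(e)$. The same argument shows that the components of a vector of $U(S)$ lie in the $U_i$. The opposite inclusion is immediate.
\end{proof}

We write $P(e)\subset\P(W_e)$ for the set of one-dimensional states of the branch $X(e)$. Part (2) says that points from different branches are in general position. Over a small field this limits their number. The following is a form of the main lemma of \cite{GGY}.

\begin{lemma}\label{hyper}
Let $P_1,\ldots,P_h$ be nonempty subsets of $\P^{h-1}(\mathbb{F}_q)$. If no hyperplane meets all of them, then some $P_i$ has at most $hq$ points.
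\end{lemma}

\begin{proof}
Let $f$ be a uniformly random linear form on $\mathbb{F}_q^h$. It vanishes at a given point with probability $1/q$, and these events are pairwise independent. By Chebyshev's inequality, $f$ has no zero on $P_i$ with probability at most $(q-1)/|P_i|$. Every nonzero form misses some $P_i$, so
$$\frac{q-1}{q}\leq 1-q^{-h}\leq\frac{h(q-1)}{\min_i|P_i|}.\qedhere$$
\end{proof}

\begin{proposition}\label{star}
Let $r\geq 2m\geq 2$, and let the root of $\tree$ have $m+1$ children, each with $r$ leaves. Label the root and its edges with $m+1$, and its children with $2m$. If vectors in $K^k$ have the admissible sets as their bases, then $|K|\geq\frac{1}{m+1}\binom{r}{m}$.
\end{proposition}

\begin{proof}
These labels satisfy (\ref{label}). For an edge $e$ at the root we have $a_e=m-1$, and the pieces of index $j$ of $X(e)$ are all of its subsets of size $m-1+j$. Suppose that two different $m$-sets $S$ and $S'$ have the same state. Their union lies in a piece of size $2m$, so it is independent, and the common state lies in $\spn{S\cap S'}$. But $S\cap S'$ lies in a piece of index $0$, whose state is zero. This contradiction shows that $|P(e)|=\binom{r}{m}$.

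By Proposition \ref{local}, any choice of one point from each of the $m+1$ sets $P(e)$ spans the $(m+1)$-dimensional space at the root. If $K$ is finite, Lemma \ref{hyper} gives the bound.
\end{proof}

With $r=2m$ the tree has $2m(m+1)$ leaves. Further leaves can be attached to the root with increment $-1$, and this does not change the maximizers of size $k$. This completes the proof of Theorem \ref{main}.

\section{Growth in trees of bounded degree}

The goal of this section is Theorem \ref{three}. We begin with a fact about planes, and then apply it to the configurations of the previous section.

For a parameter $\kappa\geq 2$ we write $a\lesssim b$ if $a\leq\kappa^{C}b$ for an absolute constant $C$. For finite subsets $A,B$ of a field, let $E(A,B)$ be the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$. The Cauchy--Schwarz inequality gives $E(A,B)^2\leq E(A,A)E(B,B)$. We need three standard results.

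\begin{enumerate}
\item[(a)] (Balog--Szemer\'edi--Gowers, \cite[Section 2.5]{TV}.) If $E(A,A)\gtrsim|A|^3$, then some $A'\subset A$ has $|A'|\gtrsim|A|$ and $|A'-A'|\lesssim|A|$.
\item[(b)] (Pl\"unnecke--Ruzsa, \cite{R}.) If $|A-A|\lesssim|A|$, then $|A+A-A-A|\lesssim|A|$. For $D$ nonempty, $|B_1+\cdots+B_l|\leq|D|^{1-l}\prod_i|D+B_i|$.
\item[(c)] (Sum-product in arbitrary fields, \cite[Theorem 2.55]{TV}, after \cite{BKT}.) If $|A+A|\lesssim|A|$ and $|A\cdot A|\lesssim|A|$, then either $|A|\lesssim 1$, or there are a finite subfield $G$ and an element $c\neq0$ with $|G|\lesssim|A|\lesssim|A\cap cG|$.
\end{enumerate}

A \emph{subplane of order $s$} in $\P^2(K)$ is the image of $\P^2(G)$ under a projective transformation, where $G\subset K$ is a subfield with $s$ elements.

\begin{lemma}\label{subplane}
There is an absolute constant $C\geq1$ with the following property. Let $\kappa\geq2$ and $t\geq\kappa^C$. Let $P\subset\P^2(K)$ have $t^2$ points, and let $L$ be a line disjoint from $P$. Suppose that there are $t$ points of $L$, each of which is joined to $P$ by at most $\kappa t$ lines. Then some subplane of order at most $\kappa^Ct$ contains at least $\kappa^{-C}t^2$ points of $P$.
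\end{lemma}

\begin{proof}
By taking $C$ large, we may assume that $t$ exceeds each of the finitely many powers of $\kappa$ which occur below. Send $L$ to infinity, and choose coordinates so that the projections from the $t$ given points are $x$, $y$, and $x+\xi y$ for $\xi\in\Xi$. Here $1\in\Xi\subset K^*$ and $|\Xi|=t-2$. Each projection takes at most $\kappa t$ values on $P$.

If $Q\subset P$ has $|Q|\gtrsim t^2$, call a value of $x$ or of $y$ \emph{popular} for $Q$ if it is taken at least $|Q|/(2\kappa t)$ times on $Q$. For either coordinate, at least half of $Q$ lies over the popular values. Since each fiber has at most $\kappa t$ points, there are $\gtrsim t$ popular values.

We use the following covering argument twice. Let $Q\subset P\cap(A\times K)$ have $|Q|\gtrsim t^2$, and let $B$ be its set of popular values of $y$. Then for $\xi\in\Xi$,
\begin{equation}\label{cover}
\xi B\text{ is covered by }\lesssim1\text{ translates of }A-A.
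\end{equation}
Indeed, for $b\in B$ the set $\{a+\xi b:(a,b)\in Q\}$ has $\gtrsim t$ elements, and all these sets lie in one set of size at most $\kappa t$. A maximal disjoint family of them has $\lesssim1$ members, and each of the sets meets one of these members. For $\xi=1$ the same statement holds with $x$ and $y$ exchanged.

Let $A_1$ be the set of values of $x$ which are popular for $P$. At least $t^2/2$ points lie over $A_1$, and $x+y$ takes at most $\kappa t$ values on them. So $E(A_1,y(P))\gtrsim t^3$, and hence $E(A_1,A_1)\gtrsim t^3$. By (a) and (b) there is $A\subset A_1$ with $|A|\gtrsim t$ and $|A+A-A-A|\lesssim t$. The set $P\cap(A\times K)$ has $\gtrsim t^2$ points. Let $B$ be its set of popular values of $y$. By (\ref{cover}),
\begin{equation}\label{dilate}
|B+\xi B|\lesssim t\quad\text{for all }\xi\in\Xi.
\end{equation}

For $\xi,\eta\in\Xi$, apply (b) with $D=B$ to $B+\xi B+\eta B$, and with $D=\xi B$ to $B+\xi\eta B$. This extends (\ref{dilate}) to all elements of $\Xi+\Xi$ and $\Xi\cdot\Xi$. Whenever $|B+\zeta B|\lesssim t$, the equation
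\begin{equation}\label{quad}
b_1+\zeta b_2=b_3+\zeta b_4
\end{equation}
has $\gtrsim t^3$ solutions in $B$. Only $|B|^2$ of them have $b_2=b_4$, so $\gtrsim t^3$ have $b_2\neq b_4$. A quadruple with $b_2\neq b_4$ determines $\zeta$, and there are $\lesssim t^4$ quadruples. Therefore $|\Xi+\Xi|\lesssim t$ and $|\Xi\cdot\Xi|\lesssim t$. By (c) there are a subfield $G$ and $c\neq0$ with $|G|\lesssim t\lesssim|\Xi\cap cG|$.

Now (\ref{quad}) has $\gtrsim t^4$ solutions with $\zeta\in\Xi\cap cG$ and $b_2\neq b_4$, so some triple $(b_2,b_3,b_4)$ occurs in $\gtrsim t$ of them. Put $u=c(b_4-b_2)$. The set $B'=B\cap(b_3+uG)$ then has $\gtrsim t$ elements, and so $Q=P\cap(K\times B')$ has $\gtrsim t^2$ points. By (\ref{cover}) with the coordinates exchanged, the values of $x$ which are popular for $Q$ lie in $\lesssim1$ translates of $B'-B'\subset uG$. Hence some set $(a+uG)\times(b_3+uG)$ contains $\gtrsim t^2$ points of $P$. This set is the affine part of a subplane of order $|G|$.
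\end{proof}

We build the tree from three kinds of vertices. Each of them satisfies (\ref{label}).
$$
\begin{array}{c|c|c|c}
\text{type}&w_e\text{ below}&w_e\text{ above}&h_v\\ \hline
\mathrm{I}&(1,1)\text{ or }(2,2)&2&2\\
\mathrm{II}&(2,2)&3&4\\
\mathrm{III}&(3,3,3)&2&3
\end{array}
$$
A \emph{cell} is a vertex of type III whose three children have type II. It has six incoming edges from below and one outgoing edge above, all labelled $2$. Put $\varepsilon=1/(4C)$ and $t_0=\max(10,2^{1/\varepsilon})$, with $C$ as in Lemma \ref{subplane}.

\begin{proposition}\label{growth}
Let $t\geq t_0$ be an integer. In any representation, if $|P(e)|\geq t$ for the six incoming edges of a cell, then $|P(e_0)|>t^{1+\varepsilon}$ for its outgoing edge $e_0$.
\end{proposition}

\begin{proof}
Keep exactly $t$ points on each incoming edge. When we apply Proposition \ref{local}(2) we list the dimensions of the states, with the upper branch last.

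At a vertex of type II, let $W_1,W_2$ be the spaces of the lower edges and $W$ the space of the upper edge. The tuple $(2,2,0)$ gives $R_v=W_1\oplus W_2$. The tuples $(1,0,3)$ and $(0,1,3)$ show that the chosen points $x\subset W_1$ and $y\subset W_2$ do not lie in $W$. So the one-dimensional state $W\cap(x+y)$ has nonzero components in both $W_1$ and $W_2$, and it determines $x$ and $y$. This gives $t^2$ distinct points in the plane $\P(W)$. For fixed $x$, the $t$ corresponding points lie in the two-dimensional state $W\cap(x+W_2)$.

At the vertex of type III we have $\dim R_v=3$, so the three planes coincide. Let $P_1,P_2,P_3$ be the three sets of $t^2$ points. Let $L$ be a line of the kind just found, containing $t$ points of $P_2$, and put $L_0=\P(W_{e_0})$. The tuple $(1,1,1,0)$ shows that no line meets all three sets $P_i$. The tuple $(1,2,0,0)$ shows that $L$ is disjoint from $P_1$. The tuples $(0,1,0,2)$ and $(0,0,1,2)$ show that $L_0$ is disjoint from $P_2\cup P_3$. By Proposition \ref{local}(3), the line joining $o\in P_2\cup P_3$ to a point of $P_1$ meets $L_0$ in a point of $P(e_0)$. Therefore each such $o$ is joined to $P_1$ by at most $|P(e_0)|$ lines.

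Suppose that $|P(e_0)|\leq t^{1+\varepsilon}$. Lemma \ref{subplane}, with $\kappa=t^\varepsilon$, gives a subplane $\pi$ of order $s\leq t^{5/4}$ with $|P_1\cap\pi|\geq t^{7/4}$. A point outside $\pi$ lies on at most one line of $\pi$, so it is joined to $P_1\cap\pi$ by at least
$$t^{7/4}-s>t^{5/4}\geq t^{1+\varepsilon}$$
lines. It follows that $P_2$ and $P_3$ are contained in $\pi$. Now apply Lemma \ref{hyper} in $\pi$ to the sets $P_1\cap\pi$, $P_2$ and $P_3$. It gives $t^{7/4}\leq3s\leq3t^{5/4}$, which contradicts $t\geq10$.
\end{proof}

At a vertex of type I, the space of the upper edge is all of $R_v$. By Proposition \ref{local} the point sets of the two lower edges are disjoint, and both are contained in the point set of the upper edge. Fix $l$ with $2^l\geq t_0$. Let $\tree_0$ be the complete binary tree of type I vertices with $2^l$ leaves, together with the edge above its top vertex. This edge has at least $2^l$ points. Let $\tree_{i+1}$ be a cell whose incoming edges are the top edges of six copies of $\tree_i$. By Proposition \ref{growth}, the top edge $e$ of $\tree_i$ has
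\begin{equation}
|P(e)|\geq 2^{l(1+\varepsilon)^i}.
\end{equation}

Finally, join the top edges of two copies of $\tree_i$ at a root labelled $2$. The resulting tree has $n=2^{l+1}6^i$ leaves and at most three children at each vertex, and the function (\ref{window}) has width at most three. The set $P(e)$ lies on a projective line, so any field which represents $\M_\phi$ satisfies $|K|+1\geq 2^{l(1+\varepsilon)^i}$. Theorem \ref{three} follows for any positive $\gamma<\log(1+\varepsilon)/\log 6$.

\section{Examples}

We finish with three specific functions. First let the root have two children, with leaves $\{a,b\}$ and $\{c,d\}$. Put $\phi_e(i)=i-i^2$ on the two upper edges and $\phi_e=0$ on the leaf edges. This has width one. Taking $x_1=0$ and $x_2=1$ at each vertex, and writing $\sigma=\tau^{-2}$, Proposition \ref{tropical} gives the matrix $M$ below. Row operations and reduction as in Proposition \ref{reduce} lead to $A$.
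$$
M=\begin{pmatrix}1&1&1&1\\0&\sigma&1&1+\sigma\\0&0&1&1+2\sigma\\0&0&1&1+3\sigma\end{pmatrix},\qquad
A=\begin{pmatrix}1&1&1&1\\0&0&1&1\\0&-1&0&1\\0&0&0&1\end{pmatrix}.
$$
The minors $Z_{ab}(A)$ and $Z_{cd}(A)$ vanish, and every other $Z_Y(A)$ equals $1$. So $A$ represents $\M_\phi$ over every field. This is the greedoid of \cite[Example 1.2]{GL}.

Next let the root have three children, each with $r\geq4$ leaves, and give every edge length $1$. The phylogenetic diversity of $Y$ is $|Y|$ plus the number of the three groups which $Y$ meets. Its maximizers of size $6$ are the sets which meet all three groups, and these are the admissible sets of Proposition \ref{star} for $m=2$. With $n=3r$, a field which represents this greedoid must have
$$|K|\geq\frac{n(n-3)}{54}.$$
So the bound of Theorem \ref{grinberg} already fails for phylogenetic diversity on an ultrametric tree. For $r=20$ at least $64$ elements are needed, although $20$ suffice for every strictly concave function on the same tree.

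Finally, take any tree with real edge lengths $\ell(e)\geq0$, fix $m\geq2$, and put $\phi_e(i)=\ell(e)\min(i,1,m-i)$. For $|Y|=m$ the number $\Psi(Y)$ is the length of the subtree spanned by $Y$. Proposition \ref{tropical} shows that the vector of these lengths lies on the tropical Grassmannian in every characteristic. In characteristic zero this is the theorem of Iriarte Giraldo \cite{I} and Manon \cite{M}.

\end{document}
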